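\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\lc}{\lambda_{\mathsf c}}
\newcommand{\pc}{p_{\mathsf c}}
\newcommand{\tCP}{\theta_{\mathsf{CP}}}
\newcommand{\tb}{\theta_{\mathsf{bond}}}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\1}{\mathbf 1}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}

\title{The contact-process threshold is asymptotically\\ at most the bond-percolation threshold}
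\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that $\lc(G)\le(1+o(1))\,\pc(G)$ as $\pc(G)\to0$, uniformly over all infinite, locally finite and connected graphs $G$. Here $\lc$ is the critical infection rate of the contact process and $\pc$ is the bond-percolation threshold. The constant $1$ is optimal. It replaces the constant $20$ in a theorem of Jahnel, L\"uchtrath and M\"onch and answers the first part of their question. The proof builds an almost subharmonic function from an infection with queues and removes the error by a renormalisation in time. A separate short argument gives $\lc(G)\le-\e\log(1-\pc(G))$ whenever $\pc(G)<1$.
\end{abstract}

\noindent\textbf{AMS-MSC 2020}: 60K35 (primary); 82B43 (secondary)

\section{Introduction}\label{sec:intro}

The contact process~\cite{Harris1974,Liggett1985,Liggett1999} and Bernoulli bond percolation are two standard descriptions of an infection spreading through a graph. Let $G$ be an infinite, locally finite and connected graph with a root $o$. In the contact process, an infected vertex recovers at rate $1$ and transmits along each of its edges at rate $\lambda$. We denote by $\tCP(\lambda)$ the probability that an infection started at $o$ never dies out. In percolation, each edge is open with probability $p$, and $\tb(p)$ denotes the probability that $o$ lies in an infinite open cluster. The thresholds above which these probabilities are positive are $\lc(G)$ and $\pc(G)$.

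During one infectious period, a given edge transmits with probability $\lambda/(1+\lambda)$, which suggests comparing the two models at $\lambda\approx p$. However, the edges at a vertex share its infectious period, and this dependence hinders the spread~\cite{Kuulasmaa1982}. Indeed, Jahnel, L\"uchtrath and M\"onch~\cite{JLM2026} exhibit a graph with $\pc(G)=0$ on which the epidemic without reinfections dies out at every rate. They show that reinfections repair this loss up to a constant: if $p\le1/2$ and $\lambda\ge20p$, then $\tCP(\lambda)\ge\frac34\tb(p)$, so that $\lc(G)\le20\,\pc(G)$ when $\pc(G)<1/2$. For trees they prove $\lc\le\pc/(1-\pc)$. They ask whether $\lc(G)\le(1+o(1))\,\pc(G)$ holds for all graphs as $\pc(G)\to0$, and whether even the bound for trees is valid in general. We answer the first question affirmatively.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there are $p_0>0$ and $c>0$ with the following property. If $G$ is an infinite, locally finite and connected graph with root $o$, and if $0<p\le p_0$ and $\lambda\ge(1+\eps)p$, then
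\[
\tCP(\lambda)\ge c\,\tb(p).
\]
\end{theorem}

This determines to first order how large $\lc(G)$ can be for a given value of $\pc(G)$.

\begin{corollary}\label{cor:main}
For every $\eps>0$ there is $p_0>0$ such that $\lc(G)\le(1+\eps)\,\pc(G)$ for every infinite, locally finite and connected graph with $\pc(G)<p_0$. Moreover,
\[
\lim_{p\downarrow0}\ \frac1p\,\sup\{\lc(G)\colon\pc(G)\le p\}=1.
\]
\end{corollary}

\begin{proof}
If $\pc(G)<p\le p_0$, then $\tCP((1+\eps)p)>0$ by Theorem~\ref{thm:main}. This gives the first claim and the upper bound in the second. For the lower bound, take the tree in which each vertex has $d=\lceil1/p\rceil$ children. It has $\pc=1/d$, and $\lc\ge1/(d+1)$ by comparison with a branching process.
\end{proof}

Like~\cite{JLM2026}, we follow the strategy of Holley and Liggett~\cite{HolleyLiggett1978} and look for a bounded subharmonic function of the infected set. We construct it in three steps.

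First, we introduce a percolation model in which the lifetime of a vertex is the maximum of independent exponential variables, one for each infection that it receives. The gain from taking this maximum outweighs the loss from the shared lifetime, and the model dominates bond percolation with no loss in the parameter. The comparison proceeds one vertex at a time, as in the work of Kuulasmaa~\cite{Kuulasmaa1982} and of Meester and Trapman~\cite{MeesterTrapman2011}.

Second, we run this model in time, storing in a queue those infections that arrive at a vertex which is already infected. For small $p$, the resulting process rarely infects faster than the contact process. Its hitting probabilities are therefore subharmonic up to a small relative error.

A small error still accumulates over an infinite time. In the third step we average over a long time window and apply a concave function. This makes the error much smaller at a tiny cost in $\lambda$, and iterating removes it. The step plays the role of a block argument such as that of~\cite{BezuidenhoutGrimmett1990}, but it uses no geometry of $G$.

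\paragraph{Outline.} Section~\ref{sec:results} fixes the setting, states an explicit bound that is valid for all $p$, and records what remains open. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof-main}, except for an integral inequality whose proof is deferred to Section~\ref{sec:proof-integral}. Section~\ref{sec:proof-explicit} contains the proof of the explicit bound.

\section{Setting and further results}\label{sec:results}

\subsection{Contact process and percolation}\label{sec:setting}

All graphs are simple, and $x\sim y$ means that $x$ and $y$ are adjacent. As in~\cite{JLM2026}, the contact process $(\xi_t)_{t\ge0}$ with $\xi_0=\{o\}$ is defined by the graphical representation, which also covers the case that infinitely many vertices are infected in finite time. We set
\[
\tCP(\lambda)\coloneqq\P_\lambda(\xi_t\ne\emptyset\text{ for all }t\ge0),\qquad\lc(G)\coloneqq\inf\{\lambda>0\colon\tCP(\lambda)>0\}.
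\]
The process is increasing in $\lambda$ and in the graph. On a finite graph $H$ with vertex set $V_H$ it is the Markov chain with generator
\[
\cL F(A)=\lambda\sum_{x\in A}\ \sum_{y\notin A,\,y\sim x}\bigl(F(A\cup\{y\})-F(A)\bigr)-\sum_{x\in A}\bigl(F(A)-F(A\setminus\{x\})\bigr).
\]
We write $\P_p$ for bond percolation and $\{o\leftrightarrow B\}$ for the event that an open path joins $o$ to the set $B$.

We use the following standard consequence of the memoryless property twice. Suppose that infected vertices recover at rate $1$, and that distinct vertices are selected one after another at stopping times at which they are infected. Then the remaining infectious periods of the selected vertices are independent exponential variables. In particular,
\begin{equation}\label{eq:periods}
\P(\text{$k$ vertices are selected, and each of the first $k$ recovers within time $t$})\le(1-\e^{-t})^k,
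\end{equation}
where the time is counted from the selection of the vertex. The same bound holds conditionally on the history up to the first selection.

\subsection{An explicit bound}\label{sec:explicit}

Theorem~\ref{thm:main} concerns small $p$. For arbitrary $p$, a sharper analysis of the test function of~\cite{JLM2026} gives the following.

\begin{proposition}\label{prop:explicit}
Let $G$ be an infinite, locally finite and connected graph with root $o$, and let $p\in(0,1)$ and $u>0$. If $\lambda\ge u^{-1}\e^u\log\frac1{1-p}$, then
\[
\tCP(\lambda)\ge(1-\e^{-u})\,\tb(p).
\]
In particular, $\lc(G)\le\e\log\frac1{1-\pc(G)}$ whenever $\pc(G)<1$.
\end{proposition}

The choice $u=\log4$ shows that the inequality $\tCP(\lambda)\ge\frac34\tb(p)$ of~\cite{JLM2026} already holds for $p\le1/2$ and $\lambda\ge4p$. Our methods do not settle the second part of the question in~\cite{JLM2026}, which requires control of the term of order $p^2$.

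\begin{question}[\cite{JLM2026}]
Is $\lc(G)\le\pc(G)/(1-\pc(G))$ for all infinite, locally finite and connected graphs?
\end{question}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof-main}

Fix $\eps\in(0,1/10]$. It suffices to prove the theorem with $\e^{15\eps}$ in place of $1+\eps$. Until Section~\ref{sec:survival} we work on a finite graph $H$ with a non-empty set $B\subset V_H$ and a vertex $o\notin B$. No constant will depend on $H$, $B$ or $o$. We also fix $\beta>0$ and let
\begin{equation}\label{eq:p-beta}
p\coloneqq1-\e^{-(1-\eps)\beta}.
\end{equation}

For an increasing function $F$ on the subsets of $V_H$, we call the differences $F(A\cup\{y\})-F(A)$ its \emph{increments}. We define
\[
\Gamma^+F(A)\coloneqq\beta\sum_{x\in A}\ \sum_{y\notin A,\,y\sim x}\bigl(F(A\cup\{y\})-F(A)\bigr),\qquad
\Gamma^-F(A)\coloneqq\sum_{x\in A}\bigl(F(A)-F(A\setminus\{x\})\bigr),
\]
as well as $\Gamma\coloneqq\Gamma^++\Gamma^-$ and, for $\alpha\ge0$,
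\[
\cL_\alpha\coloneqq\e^{\alpha}\Gamma^+-\e^{-\alpha}\Gamma^-.
\]
Thus $\e^\alpha\cL_\alpha$ is the generator of the contact process with $\lambda=\e^{2\alpha}\beta$. For increasing $F$, $\tilde F$ and $\eta>0$ we have
\begin{align}
\cL_{\alpha+\eta}F&\ge\cL_\alpha F+\tfrac\eta2\,\Gamma F&&\text{if }\alpha+\eta\le\log2,\label{eq:slack}\\
\cL_{\alpha+\eta}\tilde F&\ge\cL_\alpha F&&\text{if the increments of $\tilde F$ and $F$ agree up to factors in }[\e^{-\eta},\e^\eta],\label{eq:compare}\\
\cL_{\alpha+\eta}(1-\e^{-F})&\ge\e^{-F}\cL_\alpha F&&\text{if all increments of $F$ are at most }\eta.\label{eq:concave}
\end{align}
The first two are immediate. The third follows from $1-\e^{-d}\ge d\e^{-d}$ and $\e^d-1\le d\e^d$.

\subsection{Percolation with marks}\label{sec:marks}

For $a,s\ge0$ and $T\in(0,\infty]$ let
\[
k_T(a,s)\coloneqq\int_0^Ts\e^{-st}\bigl(1-\exp(-a\e^{-t})\bigr)\dd t.
\]

\begin{lemma}\label{lem:integral}
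There is a finite $T=T(\eps)\ge3$ such that
\[
k_T(a,s)\ge(1-\e^{-a/2})\bigl(1-\e^{-2(1-\eps)s}\bigr)\qquad\text{for all }a,s\ge0.
\]
\end{lemma}

We prove this in Section~\ref{sec:proof-integral} and fix such a $T$ from now on. For every ordered pair $(x,y)$ of adjacent vertices with $y\notin B$, take an independent Poisson process on $(0,T]\times(0,\infty)$ with intensity $\beta\e^{-m}\dd t\dd m$. Its points $(t,m)$ are \emph{arrows} from $x$ to $y$, with \emph{position} $t$ and \emph{mark} $m$. A \emph{chain} is a finite sequence of arrows in which each arrow starts where its predecessor ends and has a position not exceeding the mark of its predecessor. Let $\{B\to o\}$ be the event that some chain starts in $B$ and ends at $o$.

\begin{lemma}\label{lem:marks}
We have $\P(B\to o)\ge\P_p(o\leftrightarrow B)$.
\end{lemma}

\begin{proof}
Put $\ell\coloneqq2(1-\eps)$. For one vertex $v\notin B$ after another, we change the law of the marks of the arrows into $v$ from the exponential law to the uniform law on $\{0,\ell\}$. We claim that no such change increases $\P(B\to o)$. For $v=o$ the marks are irrelevant, so let $v\ne o$.

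Condition on all arrows that neither start nor end at $v$, and assume that they contain no chain from $B$ to $o$, since otherwise there is nothing to prove. Call an arrow into $v$ \emph{fed} if it is the last arrow of a chain from $B$ whose other arrows avoid $v$. Call an arrow out of $v$ \emph{useful} if it is the first arrow of a chain to $o$ whose other arrows avoid $v$. On a given edge, being fed depends only on the position, and being useful only on the mark. Hence the number of fed arrows is Poisson distributed with some mean $a$, and their marks are independent with the law assigned to $v$. Independently, the positions of the useful arrows form a Poisson process on $(0,T]$ with some constant rate $s$. Neither $a$ nor $s$ is affected by the change.

With exponential marks, $B\to o$ occurs as soon as the largest mark of a fed arrow is at least the smallest position of a useful arrow. This has probability $k_T(a,s)$. With marks in $\{0,\ell\}$, the event $B\to o$ requires a fed arrow with mark $\ell$ and a useful arrow with position at most $\ell$, as one sees by considering the first arrow into $v$ and the last arrow out of $v$ in a chain. This has probability $(1-\e^{-a/2})(1-\e^{-\ell s})$. The claim follows from Lemma~\ref{lem:integral}.

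After all changes, declare a directed edge open if it carries an arrow with mark $\ell$ and position at most $\ell$. These events are independent and have probability $1-\e^{-\beta\ell/2}=p$. An open directed path from $B$ to $o$ yields a chain. Exploring from $B$ examines each edge in at most one direction, so such a path exists with probability $\P_p(o\leftrightarrow B)$.
\end{proof}

\subsection{An infection with queues}\label{sec:queues}

We now use the arrows, with their original exponential marks, to define a right-continuous process $(X_t)_{t\in\mathbb R}$ of subsets of $V_H$, with $X_t=\emptyset$ for $t<0$. Vertices in $X_t$ are \emph{active} and the others are \emph{idle}. Let $u_x(t)$ be the total time for which $x$ has been active up to time $t$. The rules are as follows.
\begin{enumerate}[label=(\roman*)]
\item Each $x\in B$ is active from time $0$ until time $T$ plus an independent exponential time with parameter $1$, and is idle afterwards.
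\item An arrow from $x$ is \emph{sent} when $u_x$ reaches its position.
\item Each $y\notin B$ has a \emph{lag} $d_y(t)$, which is zero for $t\le0$. It grows at speed $1$ while $y$ is active, and it decreases at speed $\e^\eps-1$ while $y$ is idle and $d_y>0$. An arrow to $y$ is \emph{read} when $r_y(t)\coloneqq t-d_y(t)$ reaches the time at which it was sent.
\item If $y$ reads an arrow with mark $m$ while $u_y<\min\{m,T\}$, then $y$ becomes active and stays so until $u_y=m$. Otherwise the arrow has no effect.
\end{enumerate}
Thus $r_y$ stands still while $y$ is active, and arrows wait until $y$ is idle again. There are finitely many arrows, so the process is well defined and every arrow that is sent is eventually read.

Let $(\cG_t)$ be the completed filtration generated by $X$. The history up to time $t$ involves only arrows that have been read. About the mark that currently keeps a vertex $y$ active, it reveals only that this mark exceeds $u_y(t)$. Consequently, with respect to $(\cG_t)$, active vertices outside $B$ become idle at rate $1$, and those in $B$ at rate at most $1$. An idle vertex $y\notin B$ with $u_y(t)<T$ becomes active at rate
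\begin{equation}\label{eq:rate}
\rho_y(t)=\beta\,r_y'(t)\,\e^{-u_y(t)}\,\#\bigl\{x\sim y\colon x\in X_{r_y(t)},\ u_x(r_y(t))<T\bigr\},
\end{equation}
where $r_y'(t)$ equals $\e^\eps$ if $d_y(t)>0$ and $1$ otherwise. If $u_y(t)\ge T$, the rate is zero.

\begin{lemma}\label{lem:occupation}
We have $\E[u_o(\infty)]\ge\P_p(o\leftrightarrow B)$, and $\E[u_y(\infty)-u_y(t)\mid\cG_t]\le T+1$ for all $y$ and $t$.
\end{lemma}

\begin{proof}
If an arrow to $y$ with mark $m$ is sent, then $u_y(\infty)\ge\min\{m,T\}$. By induction, all arrows of a chain starting in $B$ are sent. Hence $o$ becomes active on $\{B\to o\}$. Its first active period has mean $1$, so the first claim follows from Lemma~\ref{lem:marks}. For the second, note that once $u_y$ has reached $T$, the vertex only completes its current period.
\end{proof}

Set $\Lambda\coloneqq T(1+1/\eps)$, $J\coloneqq\Lambda+1$ and $\cH_t\coloneqq\cG_{t-\Lambda}$. For $A\subset V_H$ define
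\begin{equation}\label{eq:f}
h_t(A)\coloneqq\1\{X_t\cap A\ne\emptyset\},\qquad f_t(A)\coloneqq\E\Bigl[\int_t^{t+1}h_s(A)\dd s\Bigm|\cH_t\Bigr].
\end{equation}
Here and below, conditional expectations indexed by time are taken as optional projections. An upward jump of $h(A)$ is an \emph{entry} and a downward jump is an \emph{exit}. Let $U_t(A)$ and $D_t(A)$ be the numbers of entries and exits in $(t,t+1]$. The next lemma is the only place where $p$ has to be small.

\begin{lemma}\label{lem:entries}
For every $\delta>0$ there is $\beta_0=\beta_0(\eps,\delta)>0$ such that, for all $\beta\le\beta_0$, $A\subset V_H\setminus B$ and $t\in\mathbb R$,
\[
\E[D_t(A)\mid\cH_t]=\Gamma^-f_t(A),\qquad\E[U_t(A)\mid\cH_t]\le\e^{3\eps}\,\Gamma^+f_t(A)+\tfrac\delta2f_t(A).
\]
\end{lemma}

\begin{proof}
We suppress $A$, and all probabilities are conditional on $\cH_t$. Exits occur at rate $\1\{\#(X_s\cap A)=1\}=\Gamma^-h_s$, which gives the first identity.

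Let $n_y(s)$ be the number of active neighbours of $y$. Call an activation of $y$ at time $s$ \emph{regular} if $\rho_y(s-)\le\e^{2\eps}\beta n_y(s-)$, and \emph{irregular} otherwise. Since
\[
\Gamma^+h_s=\1\{X_s\cap A=\emptyset\}\,\beta\sum_{y\in A}n_y(s),
\]
the expected number of regular entries in $(t,t+1]$ is at most $\e^{2\eps}\Gamma^+f_t$. It remains to bound the irregular entries.

\emph{Irregular activations follow recent activity.} Let $\tau_y$ be the first time in $[t-\Lambda,\infty)$ at which $y$ is active. Suppose that $y$ is activated irregularly at time $s\in(t,t+1]$. By~\eqref{eq:rate}, the lag $d\coloneqq d_y(s)$ is positive, and $d\le u_y(s)<T$. Let $s_0$ be the last time before $s$ at which the lag was zero. Then $y$ is active at time $s_0$. During $(s_0,s)$ it is active for less than $T$ units of time, and therefore idle for less than $T/\eps$ units. Hence $s_0\ge t-\Lambda$, and since $r_y$ is non-decreasing,
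\begin{equation}\label{eq:irregular}
\tau_y\le s-d<s,\qquad d<T,\qquad\rho_y(s-)\le\e^\eps\beta\,\e^{-d}\,n_y(s-d).
\end{equation}

\emph{A given vertex is unlikely to be activated irregularly.} Let $N\ge1+2T/\eps$ be an integer. Starting at time $\tau_y$, add up $1/(n-1)$ over all moments at which $n_y$ drops from a value $n\ge N$ to $n-1$. Such drops occur at rate at most $n$. The compensator of this sum therefore grows at rate at most $N/(N-1)$, and the compensated sum $W$ satisfies $\E[W_{\tau_y+J}^2\mid\cG_{\tau_y}]\le4J/N$. By Doob's inequality, $|W|\le\eps/4$ throughout $[\tau_y,\tau_y+J]$ except with conditional probability $64J/(\eps^2N)$.

Assume that this bound on $W$ holds. Over any subinterval of length $d\le T$, the sum then grows by at most $dN/(N-1)+\eps/2\le d+\eps$. A drop from $n$ lowers $\log n_y$ by at most $1/(n-1)$. So if $n_y\ge N\e^{T+1}$ at the start of the subinterval, then $n_y$ stays above $N$ throughout it and shrinks by at most the factor $\e^{-d-\eps}$. By~\eqref{eq:irregular}, an irregular activation at time $s$ is thus only possible if $n_y(s-d)<N\e^{T+1}$, in which case its rate is at most $2\beta N\e^{T+1}$. Given $\cG_{\tau_y}$, the probability that $y$ is activated irregularly in $(t,t+1]$ is therefore at most
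\[
\delta_1\coloneqq\frac{64J}{\eps^2N}+2\beta N\e^{T+1}.
\]

\emph{From one vertex to the set $A$.} List the vertices $y\in A$ with $\tau_y\le t+1$ as $y_1,y_2,\dots$ in the order of $\tau_y$, breaking ties by a fixed rule. Let $\pi$ be the probability that the list is non-empty, and fix $k\in\mathbb N$. An irregular entry made by one of $y_1,\dots,y_k$ has probability at most $k\delta_1\pi$. If some $y_i$ with $i>k$ makes an irregular entry in $(t,t+1]$, then it does so after $\tau_{y_i}$, by~\eqref{eq:irregular}, and at a moment when all of $A$ is idle. Hence each $y_j$ with $j\le k$ has become idle within time $J$ of $\tau_{y_j}$. By~\eqref{eq:periods}, this has probability at most $(1-\e^{-J})^k\pi$.

After the first irregular entry, each further entry is preceded by an exit, and exits occur at rate at most $1$. So the expected number of irregular entries in $(t,t+1]$ is at most $\delta_2\pi$, where
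\[
\delta_2\coloneqq2k\delta_1+2(1-\e^{-J})^k.
\]

Finally we bound $\pi$. If $\tau_{y_1}\le t$, then $y_1$ stays active until $t+1$ with conditional probability at least $\e^{-J}$, so this case has probability at most $\e^Jf_t$. If $\tau_{y_1}\in(t,t+1]$, then an entry occurs at that time, and it is regular by~\eqref{eq:irregular}. Thus $\pi\le\e^Jf_t+\e^{2\eps}\Gamma^+f_t$. Choosing first $k$ large, then $N$ large and then $\beta_0$ small, we achieve $\delta_2\le\min\{\eps,\delta\e^{-J}/2\}$, which proves the lemma.
\end{proof}

\subsection{Profiles}\label{sec:profiles}

We isolate the properties of~\eqref{eq:f} that the renormalisation preserves. Write $\chi(x)\coloneqq x(1-x)$.

\begin{definition}\label{def:profile}
Let $f_t(A)\in[0,1]$, for $t\in\mathbb R$ and $A\subset V_H$, be right-continuous and $(\cH_t)$-adapted in $t$ and increasing in $A$. Assume that $f_t(\emptyset)=0$, and that $f_t=0$ for all $t$ below some constant. For $\alpha\ge0$, $K\ge1$ and $s\le t$, put
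\[
\Sigma_{s,t}(A)\coloneqq\E\Bigl[f_s(A)-f_t(A)+\int_s^t\bigl(\cL_\alpha f_r(A)+K^{-6}f_r(A)\bigr)\dd r\Bigm|\cH_s\Bigr].
\]
We call $f$ a \emph{profile} of \emph{order} $K$, \emph{level} $\alpha$ and \emph{capacity} $I\in(0,K]$ if the following hold for all $s\le t$.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} $\Sigma_{s,t}(A)\ge0$ for all $A\subset V_H\setminus B$.
\item\label{P2} $\E\bigl[\int_{t+K}^{t+2K}\chi(f_r(A))\dd r\bigm|\cH_t\bigr]\le K^2\,\Sigma_{t,t+3K}(A)$ for all $A\subset V_H\setminus B$.
\item\label{P3} $\E\bigl[\int_t^\infty\bigl(f_r(A\cup\{y\})-f_r(A)\bigr)\dd r\bigm|\cH_t\bigr]\le I$ for all $A\subset V_H$ and $y\in V_H$.
\end{enumerate}
The \emph{mass} of the profile is $I^{-1}\,\E\int_{\mathbb R}f_t(\{o\})\dd t$.
\end{definition}

Property~\ref{P1} expresses subharmonicity up to the relative error $K^{-6}$, and $\Sigma$ is the surplus in this inequality. By~\ref{P2}, there is a surplus whenever $f$ stays away from $0$ and $1$. Note that $\Sigma_{s,t}$ is non-decreasing in $t$, by~\ref{P1} and the tower property.

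\begin{lemma}\label{lem:base}
Let $K\ge\max\{J,1/\eps\}$ and $\beta\le\beta_0(\eps,K^{-6})$. Then~\eqref{eq:f} is a profile of order $K$, level $4\eps$ and capacity $T+1$. Its mass is at least $\P_p(o\leftrightarrow B)/(T+1)$.
\end{lemma}

\begin{proof}
Property~\ref{P3} and the bound on the mass follow from Lemma~\ref{lem:occupation}, because $f_r(A\cup\{y\})-f_r(A)\le f_r(\{y\})$. Fix $A\subset V_H\setminus B$. Since $h_{r+1}-h_r=U_r-D_r$, we have
\[
\E[f_t-f_s\mid\cH_s]=\E\Bigl[\int_s^t(U_r-D_r)\dd r\Bigm|\cH_s\Bigr].
\]
Lemma~\ref{lem:entries} with $\delta=K^{-6}$ gives
\[
\cL_{4\eps}f_r+\delta f_r\ge(1+\eps)\,\E[U_r\mid\cH_r]-(1-\eps)\,\E[D_r\mid\cH_r].
\]
Consequently,
\begin{equation}\label{eq:base}
\Sigma_{s,t}\ge\eps\,\E\Bigl[\int_s^t(U_r+D_r)\dd r\Bigm|\cH_s\Bigr],
\end{equation}
which proves~\ref{P1}.

The value $h_{r-\Lambda}$ is $\cH_r$-measurable. Depending on this value, either $f_r$ or $1-f_r$ is at most the conditional probability that $h$ jumps in $(r-\Lambda,r+1]$, and hence so is $\chi(f_r)$. As $K\ge J$, the left-hand side of~\ref{P2} is therefore at most $J$ times the conditional mean number of jumps of $h$ in $(t+1,t+3K]$. By~\eqref{eq:base}, this is at most $(J/\eps)\,\Sigma_{t,t+3K}\le K^2\,\Sigma_{t,t+3K}$.
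\end{proof}

\subsection{Removing the error}\label{sec:renorm}

The idea of the next result is as follows. If the average of $f$ over a long window is small, then the surplus pays for the error. If the average is large, then many vertices contribute to it, by~\ref{P3}. We may then apply a strongly concave function, which makes the error exponentially small.

\begin{proposition}\label{prop:step}
Let $K\ge200$ and $\alpha+3/K\le\log2$. If there is a profile of order $K$, level $\alpha$ and mass $\mathsf m$, then there is a profile of order $K^6$, level $\alpha+3/K$ and mass at least $\e^{-2/K}\mathsf m$.
\end{proposition}

\begin{proof}
Let $f$ be the given profile and $I$ its capacity. Set
\[
\delta\coloneqq K^{-6},\qquad\eta\coloneqq\frac1K,\qquad b\coloneqq\frac1{2K^2},\qquad M\coloneqq\frac{K^4}{16},\qquad\kappa\coloneqq\frac{\eta M}{2I}\ge\frac{K^2}{32}.
\]
Let $w$ equal $1$ on $[0,K]$, vanish on $[2K,\infty)$, and be linear in between. Define
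\[
\bar g_t\coloneqq\frac1M\,\E\Bigl[\int_0^Mf_{t+r}\dd r\Bigm|\cH_t\Bigr],\qquad
g_t\coloneqq\bar g_t+\frac bM\,\E\Bigl[\int_0^Mw(r)\,\chi(f_{t+r})\dd r\Bigm|\cH_t\Bigr].
\]
The new profile will be
\[
\tilde f_t\coloneqq1-\e^{-\kappa g_t}.
\]
Since $|\chi'|\le1$, the increments of $g_t$ are between $1-b$ and $1+b$ times those of $\bar g_t$. In particular, $g_t$ and $\tilde f_t$ are increasing in $A$, and $\bar g_t\le g_t\le2\bar g_t$. By~\ref{P3}, the increments of $\kappa g_t$ are at most $\kappa(1+b)I/M\le\eta$. Hence~\eqref{eq:concave} and~\eqref{eq:compare} give
\begin{equation}\label{eq:step-generator}
\cL_{\alpha+3\eta}\tilde f_t\ge\kappa\,\e^{-\kappa g_t}\,\cL_{\alpha+\eta}\bar g_t.
\end{equation}

\emph{The drift of $g$.} Fix $A\subset V_H\setminus B$ and suppress it from the notation. Differentiating the time integrals in $t$ shows that $g_t-\int^ta_r\dd r$ is a martingale, where
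\[
a_t\coloneqq\frac1M\,\E\Bigl[f_{t+M}-f_t-b\chi(f_t)+\frac bK\int_{t+K}^{t+2K}\chi(f_r)\dd r\Bigm|\cH_t\Bigr].
\]
Write $\Sigma\coloneqq\Sigma_{t,t+M}$. By definition, $\E[f_{t+M}-f_t\mid\cH_t]=M(\cL_\alpha\bar g_t+\delta\bar g_t)-\Sigma$. By~\ref{P2} and $M\ge3K$, the last term in the bracket contributes at most $bK\Sigma\le\Sigma/2$. Using also~\eqref{eq:slack}, we obtain
\begin{align}
a_t&\le\cL_{\alpha+\eta}\bar g_t+\delta\bar g_t-\frac\eta2\,\Gamma\bar g_t-\frac\Sigma{2M}-\frac bM\chi(f_t)\notag\\
&\le\cL_{\alpha+\eta}\bar g_t+\delta\bar g_t-2\delta\bigl(4M\,\Gamma\bar g_t+2\Sigma+4\chi(f_t)\bigr),\label{eq:drift}
\end{align}
because $2\delta=b/(4M)$ and $b\le\eta/2$.

\emph{The surplus when $\bar g_t\le1/4$.} For $0\le r\le M$, the definition of $\Sigma_{t,t+r}$, together with $0\le\Sigma_{t,t+r}\le\Sigma$ and $|\cL_\alpha f|\le2\Gamma f$, yields
\[
\bigl|\E[f_{t+r}\mid\cH_t]-f_t\bigr|\le R\coloneqq2M\,\Gamma\bar g_t+\delta M\bar g_t+\Sigma.
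\]
Averaging over $r$ gives $|\bar g_t-f_t|\le R$. If $f_t\le1/2$, then $\bar g_t\le f_t+R\le2\chi(f_t)+R$. If $f_t>1/2$ and $\bar g_t\le1/4$, then $\bar g_t\le1/4\le R$. Since $\delta M\le1/2$, in both cases
\[
\bar g_t\le4M\,\Gamma\bar g_t+2\Sigma+4\chi(f_t)\qquad\text{on }\{\bar g_t\le1/4\}.
\]
Inserting this into~\eqref{eq:drift} and using $\bar g_t\le1$, we find that
\begin{equation}\label{eq:drift2}
a_t\le\cL_{\alpha+\eta}\bar g_t-\delta\bar g_t+2\delta\,\1\{\bar g_t>1/4\}.
\end{equation}

\emph{Properties~\ref{P1} and~\ref{P2} for $\tilde f$.} The map $x\mapsto1-\e^{-\kappa x}$ is concave, so $\tilde f_t-\int^t\kappa\e^{-\kappa g_r}a_r\dd r$ is a supermartingale. We multiply~\eqref{eq:drift2} by $\kappa\e^{-\kappa g_t}$ and treat the three terms separately. The first is bounded by~\eqref{eq:step-generator}. For the second we use
\[
\chi(\tilde f_t)\le\kappa g_t\e^{-\kappa g_t}\le2\kappa\bar g_t\e^{-\kappa g_t}.
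\]
For the third, note that $\tilde f_t\ge1/2$ on $\{\bar g_t>1/4\}$, and that $4\kappa\e^{-\kappa/4}\le K^{-30}$ because $\kappa\ge K^2/32$ and $K\ge200$. Altogether,
\[
\kappa\,\e^{-\kappa g_t}a_t\le\cL_{\alpha+3\eta}\tilde f_t-\tfrac\delta2\chi(\tilde f_t)+K^{-36}\tilde f_t.
\]
The surplus $\tilde\Sigma$ of $\tilde f$, defined with order $K^6$ and level $\alpha+3\eta$, therefore satisfies
\[
\tilde\Sigma_{s,t}\ge\frac\delta2\,\E\Bigl[\int_s^t\chi(\tilde f_r)\dd r\Bigm|\cH_s\Bigr].
\]
This gives~\ref{P1}. It also gives~\ref{P2}, as $2/\delta\le(K^6)^2$.

\emph{Capacity and mass.} The increments of $\tilde f_t$ are at most $(1+b)\kappa$ times those of $\bar g_t$, and $\bar g_t$ is an average of future values of $f$. Hence~\ref{P3} holds with $\tilde I\coloneqq(1+b)\kappa I\le K^6$. Since $\kappa g_t(\{o\})\le\eta$, we have $\tilde f_t(\{o\})\ge\e^{-\eta}\kappa\bar g_t(\{o\})$. Moreover, $\E\int_{\mathbb R}\bar g_t\dd t=\E\int_{\mathbb R}f_t\dd t$. The mass of $\tilde f$ is thus at least $\e^{-\eta}\mathsf m/(1+b)\ge\e^{-2\eta}\mathsf m$.
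\end{proof}

\subsection{From test functions to survival}\label{sec:survival}

We return to the infinite graph $G$. Let $H_n$ be the subgraph induced by the ball of radius $n$ around $o$, and let $S_n$ be the set of vertices at distance exactly $n$ from $o$. Then $\P_p(o\leftrightarrow S_n\text{ in }H_n)\ge\tb(p)$. The following lemma is a variant of the stopping and exhaustion arguments in~\cite[Section~3]{JLM2026}.

\begin{lemma}\label{lem:survival}
Let $\lambda>0$ and $c\ge0$. Suppose that for all $n\in\mathbb N$ and $\gamma>0$ there is a function $F$ on the subsets of $V_{H_n}$, with values in $[0,1]$, such that $F(\emptyset)=0$, $F(\{o\})\ge c$ and $\cL F(A)\ge-\gamma F(A)$ whenever $A\cap S_n=\emptyset$. Then $\tCP(\lambda)\ge c$.
\end{lemma}

\begin{proof}
Let $\xi^n$ be the contact process on $H_n$ and $\sigma$ the first time at which it meets $S_n$. Then $\e^{\gamma(t\wedge\sigma)}F(\xi^n_{t\wedge\sigma})$ is a submartingale, so that $c\le\e^{\gamma t}\,\P_\lambda(\xi^n_t\ne\emptyset\text{ or }\sigma\le t)$. Letting $\gamma\downarrow0$ removes the factor $\e^{\gamma t}$.

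If $\sigma\le t$ and $\xi^n_t=\emptyset$, then at least $n$ distinct vertices have been infected, and each of them has recovered within time $t$ of its first infection. By~\eqref{eq:periods} and monotonicity in the graph,
\[
\P_\lambda(\xi_t\ne\emptyset)\ge\P_\lambda(\xi^n_t\ne\emptyset)\ge c-(1-\e^{-t})^n.
\]
Now let $n\to\infty$ and then $t\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K_0\coloneqq\max\{200,J,4/\eps\}$ and $K_{j+1}\coloneqq K_j^6$, so that $\sum_j3/K_j\le\eps$. Choose $p_0\le\eps$ so small that, for $p\le p_0$, the number $\beta$ determined by~\eqref{eq:p-beta} is at most $\beta_0(\eps,K_0^{-6})$. For such $p$ we also have $\beta\le p/(1-\eps)^2\le\e^{3\eps}p$.

Take $H=H_n$ and $B=S_n$. By Lemma~\ref{lem:base} and $j$ applications of Proposition~\ref{prop:step}, there is a profile $f$ of order $K_j$, level at most $5\eps$ and mass at least $\e^{-\eps}\tb(p)/(T+1)$. Let $I$ be its capacity and put
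\[
F(A)\coloneqq\frac1I\,\E\int_{\mathbb R}f_t(A)\dd t.
\]
This function is increasing and vanishes at $\emptyset$, and by~\ref{P3} its increments are at most $1$. Taking expectations in~\ref{P1} and letting $s\to-\infty$ and $t\to\infty$ gives $\cL_{5\eps}F\ge-K_j^{-6}F$ on sets disjoint from $S_n$. On these sets, $\hat F\coloneqq1-\e^{-\eps F}$ satisfies
\[
\cL_{6\eps}\hat F\ge-K_j^{-6}\,\eps F\e^{-\eps F}\ge-K_j^{-6}\hat F
\]
by~\eqref{eq:concave}. Furthermore,
\[
\hat F(\{o\})\ge\eps\e^{-\eps}F(\{o\})\ge c\,\tb(p),\qquad\text{where }c\coloneqq\frac{\eps\e^{-2\eps}}{T+1}.
\]
The operator $\e^{6\eps}\cL_{6\eps}$ is the generator of the contact process with infection rate $\e^{12\eps}\beta\le\e^{15\eps}p$. Since $j$ and $n$ are arbitrary, Lemma~\ref{lem:survival} and monotonicity in $\lambda$ show that $\tCP(\lambda)\ge c\,\tb(p)$ for all $\lambda\ge\e^{15\eps}p$.
\end{proof}

\section{Proof of Lemma~\ref{lem:integral}}\label{sec:proof-integral}

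We first treat the case without truncation. The last part of the proof is the classical sign-change argument of Karlin and Novikoff~\cite{KarlinNovikoff1963}.

\begin{lemma}\label{lem:untruncated}
For all $a,s\ge0$ we have $k_\infty(a,s)\ge(1-\e^{-a/2})(1-\e^{-2s})$.
\end{lemma}

\begin{proof}
Let $a,s>0$ and $q\coloneqq\e^{-2s}$. Substituting $x=\e^{-t}$ gives
\[
1-k_\infty(a,s)=\int_0^1sx^{s-1}\e^{-ax}\dd x=a^{-s}\int_0^asz^{s-1}\e^{-z}\dd z.
\]
By differentiating in $a$, we obtain
\begin{equation}\label{eq:psi}
a^s\bigl(k_\infty(a,s)-(1-\e^{-a/2})(1-q)\bigr)=\int_0^az^{s-1}\psi(z)\dd z,
\end{equation}
where $\psi(z)\coloneqq sq+(1-q)(s-z/2)\e^{-z/2}-s\e^{-z}$. One checks that
\[
\psi(0)=\psi(4s)=0,\qquad\psi'(0)=\tfrac12\bigl(s-1+q(1+s)\bigr),\qquad\psi'(4s)=q\,\psi'(0).
\]
Both derivatives are positive, because $\e^{-2s}>(1-s)/(1+s)$. The function $\e^{z/2}\psi'(z)$ is strictly convex, so $\psi$ has at most three zeros. Hence there is $z_0\in(0,4s)$ such that $\psi$ is positive on $(0,z_0)$, negative on $(z_0,4s)$ and positive on $(4s,\infty)$. It therefore suffices to show that~\eqref{eq:psi} is non-negative at $a=4s$.

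Let $Y$ be uniform on $(0,1)$, and let $Z\coloneqq\zeta(Y)$ with $\zeta(x)\coloneqq\log x+4(1-x)$. Integration by parts and a direct computation give, respectively,
\[
1-k_\infty(4s,s)=q^2+4sq^2\,\E[\e^{sZ}],\qquad1-(1-q)^2=q^2+4sq^2\,\E[\e^{2sY}].
\]
So we have to show that $\E[\e^{sZ}]\le\E[\e^{2sY}]$. Both $Z$ and $2Y$ have mean $1$ and variance $1/3$; for $Z$, use $\operatorname{Var}(\log Y)=1$ and $\operatorname{Cov}(\log Y,Y)=1/4$.

The function $\zeta$ is concave, satisfies $\zeta(0+)=-\infty$ and $\zeta(1)=0$, and has maximum $z_2\coloneqq3-\log4<2$. The density of $Z$ is thus increasing on $(0,z_2)$ and vanishes above $z_2$. Let $\Delta$ be the density of $Z$ minus that of $2Y$. There is $z_1\in[0,z_2]$ such that $\Delta\ge0$ on $(-\infty,0)$ and on $(z_1,z_2)$, while $\Delta\le0$ on $(0,z_1)$ and on $(z_2,\infty)$. Let $Q$ be the polynomial of degree at most $2$ that interpolates $\e^{sz}$ at $0,z_1,z_2$, counted with multiplicity. The third derivative of $\e^{sz}$ is positive, so $\e^{sz}-Q(z)$ has the sign of $z(z-z_1)(z-z_2)$, which is opposite to that of $\Delta$. Since $\int Q\Delta\dd z=0$,
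\[
\E[\e^{sZ}]-\E[\e^{2sY}]=\int\bigl(\e^{sz}-Q(z)\bigr)\Delta(z)\dd z\le0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:integral}]
Let $a,s>0$ and $T\ge3$. We have
\[
k_\infty(a,s)-k_T(a,s)\le\e^{-sT}\min\{as\e^{-T},1\},\qquad\e^{-2(1-\eps)s}-\e^{-2s}\ge2\eps s\e^{-2s}.
\]
By Lemma~\ref{lem:untruncated}, the claim therefore holds whenever
\[
\min\bigl\{a\e^{-T},\,s^{-1}\e^{-s(T-2)}\bigr\}\le2\eps(1-\e^{-a/2}).
\]
If $T$ is large enough, this is true for all $a\le100$, and also for all $a>100$ and $s\ge1/10$. In the remaining case $a>100$ and $s<1/10$, we have
\[
k_T(a,s)\ge\bigl(1-\exp(-100\e^{-3})\bigr)(1-\e^{-3s})\ge2s,
\]
which exceeds the required bound.
\end{proof}

\section{Proof of Proposition~\ref{prop:explicit}}\label{sec:proof-explicit}

By monotonicity we may assume that $\lambda=u^{-1}\e^u\log\frac1{1-p}$. For percolation on $H_n$, let $\mathcal C$ be the set of vertices joined to $S_n$ by an open path. Following~\cite{JLM2026}, where $u=\log4$, we consider
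\[
F(A)\coloneqq1-\E_p\bigl[\e^{-u\#(A\cap\mathcal C)}\bigr].
\]
Then $F(\emptyset)=0$ and $F(\{o\})\ge(1-\e^{-u})\tb(p)$. Let $A\cap S_n=\emptyset$. With $\mathcal N\coloneqq\#(A\cap\mathcal C)$ and $\mathcal M$ the number of edges between $A$ and $\mathcal C\setminus A$, we have
\[
\cL F(A)=(1-\e^{-u})\,\E_p[\mathcal Y],\qquad\text{where }\mathcal Y\coloneqq(\lambda\mathcal M-\e^u\mathcal N)\,\e^{-u\mathcal N}.
\]
Condition on the states of the edges that have no endpoint in $A$. Let $m$ be the number of edges between $A$ and the vertices joined to $S_n$ by an open path avoiding $A$, and put $x\coloneqq m\log\frac1{1-p}$. Then $\lambda\mathcal M\ge\lambda m=u^{-1}\e^ux$.

With conditional probability $\e^{-x}$, all $m$ edges are closed. In this case $\mathcal N=0$ and $\mathcal Y\ge u^{-1}\e^ux$. Otherwise we use $y\le\e^{y-1}$ with $y=u\mathcal N-x$, which gives
\[
\mathcal Y\ge-u^{-1}\e^u(u\mathcal N-x)\e^{-u\mathcal N}\ge-u^{-1}\e^u\e^{-x-1}.
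\]
The conditional mean of $\mathcal Y$ is therefore at least
\[
u^{-1}\e^{u-x}\bigl(x-\e^{-1}(1-\e^{-x})\bigr)\ge0.
\]
Hence $\cL F(A)\ge0$, and Lemma~\ref{lem:survival} proves the first claim. The second follows by taking $u=1$ and letting $p\downarrow\pc(G)$.\qed

\end{document}
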